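\documentclass{amsart}

\usepackage{amsmath,amsthm,amssymb}

\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\VV}{\mathbb{V}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\AF}{\mathbb{A}}

\theoremstyle{definition}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{rmk}[equation]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Fr}{Fr}
\DeclareMathOperator{\Spd}{Spd}

\title[Power series congruences and the $\beta$ family]{Congruences between power series and the $2$-line of the Adams-Novikov spectral sequence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Behrens described the divided $\beta$ family at primes $p \ge 5$ by means of modular forms $f$ for which $f(q^\ell)-f(q)$ is congruent to a form of lower weight. We show that the modularity of $f$ need not be assumed. At every prime $p$, a power series $f$ for which $f(q^\ell)-f(q)$ is a $p$-adic modular function for two primes $\ell$ is itself a $p$-adic modular function. One prime never suffices. We deduce that the $E(2)$-local Adams-Novikov $2$-line in degree $2t$ is the torsion in an explicit quotient of a lattice of weight $t$ modular forms by oldforms.
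\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}\label{sec:intro}

The first lines of the Adams-Novikov $E_2$-term
$$ \Ext^{s,*}_{BP_*BP}(BP_*,BP_*) $$
record congruences between modular forms. To describe these, fix a prime $p$ and a level $N$ prime to $p$. We assume throughout that
$$ N \ge 5, \qquad \text{or} \qquad N = 1 \text{ and } p \ge 5. $$
For $m$ prime to $Np$, let $M_t(m)$ be the module of holomorphic modular forms of weight $t$ for $\Gamma_1(N)\cap\Gamma_0(m)$ with $q$-expansion in $\ZZ_{(p)}[[q]]$. Let $M^\infty_t(m)$ be the submodule of forms with constant term zero. For a power series $f$ put $(V_\ell f)(q) = f(q^\ell)$.

Take $N = 1$ for the moment. In degree $2t$, with $t\ge4$ even, the $1$-line measures the congruence between the Eisenstein series $E_t$ and the constant $1$ (see \cite{Baker}, \cite{Laures}, \cite[Sec.~9]{Behrens}). Equivalently, for any prime $\ell \ne p$, it is the torsion subgroup of
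\begin{equation}\label{eq:oneline}
M_t(\ell)/(V_\ell-1)M_t(1).
\end{equation}
The $2$-line is generated by the elements $\beta_{i/j,k}$ of Miller, Ravenel and Wilson \cite{MRW}. The main theorem of Behrens \cite{Behrens} attaches to $\beta_{i/j,k}$ a modular form $f = f_{i/j,k}$ of weight $i(p^2-1)$ such that, with $t = i(p^2-1)-j(p-1)$,
\begin{equation}\label{eq:cong}
f(q^\ell)-f(q) \equiv g_\ell(q) \mod p^k \qquad \text{for some } g_\ell \in M_t(\ell)
\end{equation}
for every prime $\ell \ne p$. He also proves a converse: among suitably normalized modular forms, the congruence for one generator $\ell$ of $\ZZ_p^\times$ singles out the $\beta$ family.

The congruence (\ref{eq:cong}) makes sense for any power series $f$, and it involves only forms of weight $t$. We prove that it forces $f$ to be modular. Let
$$ \VV(m) \subset \ZZ_p[[q]] $$
be Katz's ring of $p$-adic modular functions for $\Gamma_1(N)\cap\Gamma_0(m)$, holomorphic at the cusps; this is the completed ring of divided congruences \cite{Katz}. We return to general $N$, and fix distinct primes $\ell, \ell'$ not dividing $Np$.

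\begin{thm}\label{thm:main}
Let $k \ge 1$, and let $f \in (\ZZ/p^k)[[q]]$ be a power series such that
$$ f(q^\ell)-f(q) \in \VV(\ell)/p^k \qquad \text{and} \qquad f(q^{\ell'})-f(q) \in \VV(\ell')/p^k. $$
Then $f \in \VV(1)/p^k$.
\end{thm}

The primes $p = 2,3$ are allowed, and there is no further condition on $\ell$ and $\ell'$. With a single prime $\ell$ the statement is always false (Remark~\ref{rmk:oneprime}).

We apply this to the groups
$$ \mc{E}_t := \Ext^{2,2t}_{E(2)_*E(2)}(E(2)_*,E(2)_*). $$
For $p$ odd and $t>0$, the group $\mc{E}_t$ is the degree $2t$ part of the divided $\beta$ family. By \cite{MRW} it equals $\Ext^{2,2t}_{BP_*BP}(BP_*,BP_*)$, except in the degrees of the elements $\beta_{p^n/j}$ with $p^n<j<p^n+p^{n-1}$, where it contains that group with index $p$. These elements are also responsible for the exception in Behrens's converse theorem. Define
$$ \mc{B}_t := \frac{\{ f \in (\ZZ/p^\infty)[[q]] \: : \: (V_r-1)f \in M_t(r)\otimes\ZZ/p^\infty \text{ for } r = \ell,\ell' \}}{M_t(1)\otimes\ZZ/p^\infty + \text{constants}}. $$

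\begin{thm}\label{thm:twoline}
Suppose that $\ell$ and $\ell'$ together topologically generate $\ZZ_p^\times$, and let $t \ge 2$.
\begin{enumerate}
\item There is an isomorphism $\mc{E}_t \cong \mc{B}_t$.
\item The group $\mc{E}_t$ is isomorphic to the torsion subgroup of
$$ \frac{M_t(\ell\ell')}{(V_\ell-1)M^\infty_t(\ell') + (V_{\ell'}-1)M^\infty_t(\ell)}. $$
\end{enumerate}
\end{thm}

Part (2) is the counterpart of (\ref{eq:oneline}). It obtains $\mc{E}_t$ from the elementary divisors of a single matrix of Fourier coefficients in weight $t$, with no reference to forms of higher weight or to the Hasse invariant. For example, if $N=1$, $p=5$, $t=20$ and $\{\ell,\ell'\}=\{2,3\}$, the torsion subgroup is the group $\ZZ/5$ generated by $\beta_1$.

For $N=1$ the isomorphism in (1) sends $\beta_{i/j,k}$ to $\pm f_{i/j,k}(q)/p^k$. In that case we obtain the following stronger form of the rigidity theorem of \cite{Behrens}.

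\begin{cor}\label{cor:classical}
Let $N=1$ and $p\ge5$, and let $t \ge 4$ be even. Suppose that a power series $f \in \ZZ_{(p)}[[q]]$ satisfies (\ref{eq:cong}) for both $\ell$ and $\ell'$. Then
$$ f(q) \equiv h(q) + c_0 + c_1\sum_{i\ge1}\sigma_{t-1}(i)q^i \mod p^k $$
for some $c_0,c_1\in\ZZ_{(p)}$ and some $h \in M_{t+j(p-1)}(1)$ with $p^{k-1}\mid j$. If $\ell$ and $\ell'$ together generate $\ZZ_p^\times$, then $f$ satisfies (\ref{eq:cong}) for every prime other than $p$.
\end{cor}

\begin{rmk}
The map $\mc{E}_t\to\mc{B}_t$ is a form of the $f$-invariant of Laures \cite{Laures}, which Behrens and Laures compared with the forms $f_{i/j,k}$ in \cite{BehrensLaures}. For $N=1$ and $\ell$ a generator of $\ZZ_p^\times$, the papers \cite{Behrens} and \cite{BehrensLaures} identify $\mc{E}_t$ with the part of $\mc{B}_t$ represented by modular forms. Our Proposition~\ref{prop:image} follows their density argument, which goes back to \cite{BehrensLawson}. Larson \cite{Larson} and Ono \cite{Ono} have since computed many of the forms $f_{i/j,1}$. In all of this work $f$ is modular from the start. The new ingredient here is Theorem~\ref{thm:main}. It resembles the theorem of Adamczewski and Bell \cite{AB} on series satisfying Mahler equations in two independent bases, although the proofs are unrelated.
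\end{rmk}

To prove Theorem~\ref{thm:main}, we observe that the two congruences define an additive cocycle on quasi-isogenies of elliptic curves. Near a supersingular point this is a cocycle of an arithmetic subgroup $\Gamma$ of the Morava stabilizer group. We show that it is continuous, that it is therefore a coboundary on the Igusa tower, and that a local primitive gives rise to a global one.

\medskip
\noindent
{\bf Organization of the paper.}

In Section~\ref{sec:igusa} we recall the Igusa tower and the action of quasi-isogenies on it.

In Section~\ref{sec:characters} we show that cocycles of $\Gamma$ are $p$-adically continuous.

In Section~\ref{sec:cocycle} we attach a cocycle to $f$, and show that $f$ is modular if this cocycle is a coboundary.

In Section~\ref{sec:local} we prove two vanishing results for continuous cocycles.

In Section~\ref{sec:modularity} we prove Theorem~\ref{thm:main}.

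In Section~\ref{sec:beta} we deduce Theorem~\ref{thm:twoline} and Corollary~\ref{cor:classical}.

\section{The Igusa tower}\label{sec:igusa}

References for the standard facts in this section are \cite{Katz}, \cite[Ch.~I]{Gouvea} and \cite[Ch.~12]{KM}.

Let $X(m)$ be the compactified modular curve over $\ZZ_{(p)}$ of elliptic curves $E$ with an embedding of $\mu_N$ and a cyclic subgroup of order $m$. It is a stack if $N=1$. We have $M_t(m)=H^0(X(m),\omega^t)$. For $t\ge2$, the Kodaira-Spencer isomorphism $\omega^2\cong\Omega^1(\text{cusps})$ gives
\begin{equation}\label{eq:H1}
H^1(X(m),\omega^t)=0, \qquad H^0(X(m),\omega^t/p^k)=M_t(m)/p^k.
\end{equation}
If $m$ is prime there are at least two cusps, so $H^1(X(m),\omega^t(-\infty))$ vanishes as well. The constant term map $M_t(m)\to\ZZ_{(p)}$ is then onto, unless $N=1$ and $t$ is odd, in which case $M_t(m)=0$.

We count the cusps as ordinary points. Over the ordinary locus of $X(m)\otimes\ZZ/p^k$, the trivializations of the formal group of $E$ form a $\ZZ_p^\times$-torsor, the \emph{Igusa tower}. Its ring of functions is $\VV(m)/p^k$. The ring $\VV(m)$ is torsion free, and the $q$-expansion map
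$$ \VV(m)/p^k \to (\ZZ/p^k)[[q]] $$
is injective. Write $\langle a\rangle$ for the action of $a\in\ZZ_p^\times$. An element has \emph{weight $t$} if each $\langle a\rangle$ multiplies it by $a^t$. Such elements are the sections of $\omega^t$ over the ordinary locus.

Put $S=\{\ell,\ell'\}$. An \emph{$S$-quasi-isogeny} is a composite of isogenies of degree $\ell$ or $\ell'$ and their inverses. We transport an embedding $\iota:\mu_{Np^n}\hookrightarrow E$ along an $S$-quasi-isogeny $\phi:E\to E'$ by the rule
\begin{equation}\label{eq:transport}
\phi_*\iota := \deg(\phi)^{-1}\,\phi\circ\iota.
\end{equation}
The isogeny $z\mapsto z^\ell$ from $\mathrm{Tate}(q)$ to $\mathrm{Tate}(q^\ell)$ then preserves the canonical embeddings. Hence $V_\ell:\VV(1)\to\VV(\ell)$ is induced by $(E,H)\mapsto E/H$, and it commutes with $\langle a\rangle$.

Let $\FF=\overline{\FF}_p$, and let $\Sigma$ be the set of supersingular points of $X(1)$ over $\FF$. Fix $x_0\in\Sigma$, let $\mc{O}$ be the endomorphism ring of its elliptic curve, and put $D=\mc{O}\otimes\QQ$. The Morava stabilizer group is $(\mc{O}\otimes\ZZ_p)^\times$. Let $G$ be its subgroup of elements of reduced norm one.

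Let $\mc{G}$ be the groupoid with objects $\Sigma$ whose morphisms are the $S$-quasi-isogenies of degree one preserving the level $N$ structure. Let $\mc{G}_\ell$ be the subgroupoid in which only the prime $\ell$ is used. The automorphism group of $x_0$ in $\mc{G}$ is a finitely generated $S$-arithmetic group
$$ \Gamma\subset G. $$
All supersingular curves are isogenous, and the adelic level group for $\Gamma_1(N)$ has surjective determinant. Strong approximation for $SL_1(D)$ therefore gives the following.

\begin{lem}\label{lem:approx}
The groupoid $\mc{G}_\ell$ is connected, and its automorphism group at $x_0$ is dense in $G$. The congruence completion of $\Gamma$ is $G\times\prod_{r\nmid p\ell\ell'}K_r$, where $K_r=SL_2(\ZZ_r)$ if $r\nmid N$, and $K_r$ is a pro-$r$ group if $r\mid N$.
\end{lem}

\emph{From here to the end of Section~\ref{sec:local} we assume $N\ge5$.} For $n\ge1$ let $I_n(m)$ be the smooth projective curve over $\FF$ whose noncuspidal ordinary points classify $E$ with $\iota:\mu_{Np^n}\hookrightarrow E$ and a cyclic subgroup of order $m$. It is irreducible, and totally ramified over the supersingular points of $X(m)$. Let $A_n(m)$ be the ring of functions on its ordinary part, so that
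$$ \VV(m)\otimes\FF=\bigcup_n A_n(m). $$
We omit $m$ when $m=1$, and we omit $n$ when it is fixed.

The embedding $\iota$ trivializes $\omega$. Through the Kodaira-Spencer map it gives a generator $\eta$ of $\Omega^1(\text{cusps})$ on the ordinary part of $I(m)$, with expansion $dq/q$. Transport along $\phi$ multiplies $\eta$ by $\deg(\phi)$, as one sees on $q$-expansions. We use $\eta$ to regard the Cartier operator as an operator $\mc{C}$ on functions. It preserves $A(m)$, and
$$ \mc{C}\Big(\sum a_iq^i\Big)=\sum a_{pi}^{1/p}q^i, \qquad \mc{C}(F^p)=F. $$
The iterates under $\mc{C}$ of an element of $A(m)$ have bounded poles, so they span a finite dimensional space.

For $x\in\Sigma$ let $L_x$ be the completion of the function field of $I$ at the point over $x$. Write $L=L_n$ for $L_{x_0}$. By Serre-Tate theory, a morphism $\alpha:x\to y$ of $\mc{G}$ induces an isomorphism $\alpha^*:L_y\to L_x$, under which $\alpha$ lifts to a quasi-isogeny of the universal curves compatible with $\iota$. We let $\gamma\in\Gamma$ act on $L$ by $(\gamma^{-1})^*$. This extends to the continuous Lubin-Tate action of $G$, which fixes $\eta$ by density. An element acting trivially lifts to an automorphism of a formal group of generic height one, so it is $\pm1$.

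Finally, let $Z\cong I(\ell^2)$ be the smooth projective curve of tuples $(E,\iota,H,H')$, where $H\ne H'$ are subgroups of order $\ell$. The quotients $E/H$ and $E/H'$ define maps
$$ a,b:Z\to I, $$
which are \'etale away from the cusps. There is a tautological quasi-isogeny of degree one
$$ \psi:E/H\to E/H'. $$
Its specializations at the supersingular points of $Z$ generate $\mc{G}_\ell$, since a path of even length in the tree of $SL_2(\QQ_\ell)$ is made of steps of length two.

\begin{lem}\label{lem:const}
A family $(F_x)\in\prod_{x\in\Sigma}L_x$ with $\alpha^*F_y=F_x$ for all $\alpha:x\to y$ in $\mc{G}_\ell$ is a constant in $\FF$. In particular, a function $F$ on $I$ with $a^*F=b^*F$ is constant.
\end{lem}

\begin{proof}
By Lemma~\ref{lem:approx} it suffices to show that $L^G=\FF$. Otherwise $L^G$ contains a nonzero element $F$ of positive valuation, and $L$ is finite over $\FF((F))$. This is impossible, since the image of $G$ in the automorphism group of $L$ is infinite.
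\end{proof}

\section{Characters of the group $\Gamma$}\label{sec:characters}

We need the following special case of the congruence subgroup problem. It serves only as a tool, but we include a proof.

\begin{prop}\label{prop:characters}
Let $U$ be an open subgroup of $G$. Every homomorphism $\chi:\Gamma\cap U\to\ZZ/p$ is continuous for the topology induced from $G$.
\end{prop}

Let $M\ge5$ be divisible by $p$ and prime to $\ell$, and let $T$ be a set of primes not dividing $M\ell$. Write $\Lambda_M[1/T]$ for the group of elements of $\mc{O}[1/\ell,1/T]$ of norm one which are congruent to $1$ mod $M$. We write $\Lambda_M$ if $T$ is empty. For $r\ne p$, the groups $SL_2(\ZZ_r)$ and $SL_2(\QQ_r)$ are generated by pro-$r$ subgroups, so they have no nonzero continuous homomorphism to $\ZZ/p$. By strong approximation it follows that
\begin{equation}\label{eq:unique}
\text{a homomorphism $\Lambda_M[1/T]\to\ZZ/p$ which vanishes on $\Lambda_M$ is zero.}
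\end{equation}

We will reduce to the next theorem. It is the case $SL_1(D)$ of the theorem of Prasad and Rapinchuk on generalized arithmetic progressions \cite{PR}; see also \cite{Rapinchuk}. The Margulis-Platonov property assumed there holds for this group by \cite{Margulis}.

\begin{thm}[Prasad-Rapinchuk]\label{thm:PR}
Suppose that $T$ contains all but finitely many of the primes which split completely in some finite Galois extension of $\QQ$. Then every subgroup of finite index in $\Lambda_M[1/T]$ is a congruence subgroup.
\end{thm}

Choose $M$ prime to $\ell\ell'$ with $\Lambda_M[1/\ell']\subset\Gamma\cap U$, and put $\Lambda=\Lambda_M$. The gluing argument in the next proof is Ihara's \cite{Ihara}.

\begin{lem}\label{lem:oneprime}
There is a finite Galois extension $F/\QQ$ such that $\chi|_\Lambda$ extends to $\Lambda[1/r]$ for all but finitely many primes $r$ which split completely in $F$.
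\end{lem}

\begin{proof}
Let $B$ be the indefinite quaternion algebra of discriminant $p\ell$. The \v{C}erednik-Drinfeld theorem \cite[Ch.~III]{BC} describes its Shimura curves of maximal level at $\ell$ and level $K$ away from $\ell$. Over $\CC_\ell$ they are
$$ D^\times\backslash\big(\Omega_\ell\times\ZZ\times(D\otimes\AF^{\ell,\infty})^\times/K\big), $$
compatibly with the Hecke correspondences away from $\ell$. Here $\Omega_\ell$ is Drinfeld's upper half plane. In particular $W=\Lambda\backslash\Omega_\ell$ is a geometric component of the moduli scheme of abelian surfaces with an action of a maximal order of $B$ and a full level $M$ structure. That scheme is smooth and projective over $\ZZ[1/M\ell]$.

The character $\chi|_\Lambda$ defines a $\ZZ/p$-torsor $Y\to W$. Let $s_1,s_2:W'\to W$ be the Hecke correspondence of $\mathrm{diag}(\ell',1/\ell')\in SL_2(\QQ_{\ell'})$. The double coset of this matrix contains some $\gamma\in\Lambda[1/\ell']$. Thus $W'=(\Lambda\cap\gamma^{-1}\Lambda\gamma)\backslash\Omega_\ell$, and the two maps are induced by $1$ and $\gamma$. Since $\chi(\gamma\lambda\gamma^{-1})=\chi(\lambda)$, there is an isomorphism
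\begin{equation}\label{eq:heckeY}
s_1^*Y\cong s_2^*Y.
\end{equation}

The curves $W$ and $W'$, the torsor $Y$, and the isomorphism (\ref{eq:heckeY}) are all defined over the integers of a Galois number field $F\supset\QQ(\mu_M)$, after inverting $M\ell\ell'$ and finitely many other primes. Let $r$ be any remaining prime which splits completely in $F$. Then $r\equiv1\bmod M$. Reduce at a prime above $r$, so that everything is defined over $\FF_r$, and write $\Fr$ for the Frobenius endomorphism.

For a supersingular surface $\mc{A}$ in our moduli problem, the $r^2$-power Frobenius isogeny is $r$ times an isomorphism $\mc{A}\to\mc{A}^{(r^2)}$. Since $r\equiv1\bmod M$, this isomorphism respects the level structure. It also commutes with quasi-isogenies. Hence all supersingular points of $W$ and $W'$ are rational over $\FF_{r^2}$. For such a point $x$ of $W$, the map $\Fr^2$ acts on the fiber $Y_x$ by an element $\tau(x)\in\ZZ/p$. By (\ref{eq:heckeY}) we have $\tau(s_1z)=\tau(s_2z)$ for every supersingular point $z$ of $W'$. By strong approximation for the definite quaternion algebra of discriminant $p\ell r$, any two supersingular points on the connected curve $W$ are joined by a chain of such $z$. So $\tau$ is constant.

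Let $W_0(r)$ be obtained from $W$ by adding a $\Gamma_0(r)$-structure. Let $\pi_1,\pi_2:W_0(r)\to W$ give the source and target of the universal isogeny. The special fiber of $W_0(r)$ consists of two copies of $W$, with each supersingular point $x$ of the first glued to the point $\Fr(x)$ of the second \cite{Buzzard}. As $r\equiv1\bmod M$, the pair $(\pi_1,\pi_2)$ is $(1,\Fr)$ on the first copy and $(\Fr,1)$ on the second.

The Frobenius of $Y$ gives an isomorphism of torsors $\sigma:Y\to\Fr^*Y$. So $\sigma$ and $\sigma^{-1}$ are isomorphisms $\pi_1^*Y\to\pi_2^*Y$ on the two copies. At the node $x$ they differ by $\tau(x)$. Since $\tau$ is constant, they glue after one of them is translated by a constant. By proper base change, $\pi_1^*Y\cong\pi_2^*Y$ on the geometric generic fiber as well.

Return to $\CC_\ell$. The action on the tree of $SL_2(\QQ_r)$ presents $\Lambda[1/r]$ as an amalgam $\Lambda*_{\Lambda_0}\Lambda'$ of two vertex stabilizers \cite[II.1.4]{Serre}. The maps $\pi_1,\pi_2$ are the projections from $\Lambda_0\backslash\Omega_\ell$ to $\Lambda\backslash\Omega_\ell$ and to $\Lambda'\backslash\Omega_\ell\cong W$. Both presentations exhibit $\Omega_\ell$ as the universal topological covering of $W$, so $Y$ is also given by a character $\chi'$ of $\Lambda'$. We have shown that $\chi$ and $\chi'$ agree on $\Lambda_0$. They therefore define a character of the amalgam.
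\end{proof}

\begin{lem}\label{lem:manyprimes}
If $\chi|_\Lambda$ extends to $\Lambda[1/r]$ for each $r\in T$, then it extends to $\Lambda[1/T]$.
\end{lem}

\begin{proof}
Extensions are unique by (\ref{eq:unique}), so we may assume that $T$ is finite. The groups $\Lambda[1/r]$ generate $\Lambda[1/T]$, because the subgroup they generate contains $\Lambda$ and is dense in $H=\prod_{r\in T}SL_2(\QQ_r)$.

Consider the subgroups $\ker\chi\cap\Lambda_{Mm}$, where $m$ runs through the integers with all prime factors in $T$. By hypothesis, the filter they generate is stable under conjugation by each $\Lambda[1/r]$. It therefore defines a group topology on $\Lambda[1/T]$. The completion is an extension
$$ 1\to J\to\widetilde{H}\to H\to1, \qquad J=\bigcap_m\chi(\Lambda_{Mm})\subset\ZZ/p. $$
If $J=0$, then $\chi|_\Lambda$ factors through $\prod_{r\in T}SL_2(\ZZ_r)$, so it is zero and we are done.

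Suppose that $J=\ZZ/p$. The extension of $\chi$ to $\Lambda[1/r]$ extends continuously to the closure of that group, which is the preimage of $SL_2(\QQ_r)\times\prod_{r'\ne r}SL_2(\ZZ_{r'})$. It is the identity on $J$. It follows that $J$ is central, and that each factor $SL_2(\QQ_r)$ lifts continuously to $\widetilde{H}$. The commutator pairing between two such lifts is bimultiplicative, hence trivial, as the factors are perfect. Thus $\widetilde{H}=J\times H$. On $\Lambda$, the projection to $J$ differs from $\chi$ by a continuous character of $\prod_{r\in T}SL_2(\ZZ_r)$, which must be zero. This projection is the required extension.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:characters}]
By the two lemmas and Theorem~\ref{thm:PR}, the character $\chi$ vanishes on $\Lambda_{M'\ell'^e}$ for some $e$ and some multiple $M'$ of $M$ prime to $\ell\ell'$. The group $SL_2(\ZZ/\ell'^e)$ has no quotient of order $p$, so $\chi$ vanishes on $\Lambda_{M'}$. By (\ref{eq:unique}) it vanishes on $\Lambda_{M'}[1/\ell']$. Hence it extends to the congruence completion $U\times\prod K_r$ of $\Gamma\cap U$. By Lemma~\ref{lem:approx} it is trivial on each $K_r$.
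\end{proof}

\begin{cor}\label{cor:continuous}
Every cocycle $c:\Gamma\to L$ extends to a continuous cocycle $G\to L$.
\end{cor}

\begin{proof}
Let $\mathfrak{m}$ be the maximal ideal of the valuation ring of $L$. Since $\Gamma$ is finitely generated, $c$ takes values in $\mathfrak{m}^{-e}$ for some $e\ge0$. Given $j>0$, choose an open subgroup $U\subset G$ acting trivially on $\mathfrak{m}^{-e}/\mathfrak{m}^j$. On the finitely generated group $\Gamma\cap U$, the reduction of $c$ mod $\mathfrak{m}^j$ is a homomorphism onto a finite elementary abelian $p$-group. By Proposition~\ref{prop:characters} it vanishes on $\Gamma\cap U'$ for some open $U'$. So $c$ is uniformly continuous, and $\Gamma$ is dense in $G$.
\end{proof}

\section{The cocycle of a power series}\label{sec:cocycle}

Fix $n$, and define
$$ \mc{S}=\mc{S}_n:=\{f\in\FF[[q]] \: : \: (V_r-1)f\in A(r)\text{ for }r=\ell,\ell'\}. $$
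This vector space contains $A$, and it is stable under $\mc{C}$ and under $f\mapsto f^p$. For $f\in\mc{S}$ put $g_r=(V_r-1)f$.

\begin{lem}\label{lem:cocycle}
Let $f\in\mc{S}$. To each ordinary pair $(E,\iota)$ over a field containing $\FF$, and each $S$-quasi-isogeny $\phi$ with source $E$, one can attach an element $g(\phi)$ of that field, compatibly with field extension, so that:
\begin{enumerate}
\item $g(\phi)=g_r(E,\iota,\ker\phi)$ if $\phi$ is an isogeny of degree $r\in S$;
\item $g(\phi'\phi)=g(\phi)+g(\phi')$, where the source of $\phi'$ carries $\phi_*\iota$.
\end{enumerate}
These conditions determine $g$.
\end{lem}

\begin{proof}
Uniqueness is clear, so by Galois descent we may work over a separably closed field. We suppress $\iota$. For an isogeny $\phi$, choose a composition series of $\ker\phi$ and add up the values prescribed by (1). Any two composition series of a finite abelian group are linked by changing one term at a time. To see that the sum is well defined, it is thus enough to treat kernels of order $\ell\ell'$ and the kernels $E[\ell]$ and $E[\ell']$.

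For kernels of order $\ell\ell'$, the two sums are functions on the irreducible curve $I(\ell\ell')$. Both have $q$-expansion $f(q^{\ell\ell'})-f(q)$, so they agree.

For the kernel $E[\ell]$, put
$$ s(E,H)=g_\ell(E,H)+g_\ell(E/H,E[\ell]/H), $$
and consider the function $e=s(E,H)-s(E,H')$ on $Z$. Let $\rho:E\to E'$ have degree $\ell'$, and let $\bar\rho:E/E[\ell]\to E'/E'[\ell]$ be the induced isogeny. Applying the previous case twice gives
$$ s(E,H)+g(\bar\rho)=g(\rho)+s(E',\rho H). $$
So $e$ is invariant under $\ell'$-isogenies. Its expansion at $(\mathrm{Tate}(q),\mu_\ell,\langle q^{1/\ell}\rangle)$ is therefore invariant under $q^{1/\ell}\mapsto q^{\ell'/\ell}$, and $e$ is constant. Comparing three distinct subgroups gives $e+e=e$, so $e=0$. The case of $E[\ell']$ is symmetric.

We now have an additive function on isogenies. It extends uniquely to their groupoid of fractions.
\end{proof}

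A morphism $\alpha:x\to y$ of $\mc{G}$ lifts to the universal curve over $L_x$, and so gives $g(\alpha)\in L_x$. We have $g(\alpha'\alpha)=g(\alpha)+\alpha^*g(\alpha')$. In particular
$$ c_f:\Gamma\to L, \qquad c_f(\gamma)=g(\gamma^{-1}) $$
is a cocycle. We extend it to $G$ by Corollary~\ref{cor:continuous}. It depends linearly on $f$, is unchanged when $n$ is increased, and satisfies
\begin{equation}\label{eq:compat}
c_{f^p}=c_f^p, \qquad c_{\mc{C}f}=\mc{C}c_f, \qquad c_h(\gamma)=\gamma h-h \quad (h\in A).
\end{equation}
For the middle formula, note that $g(\alpha)$ is a signed sum of pullbacks of $g_\ell$ and $g_{\ell'}$, along maps which preserve $\eta$ up to a factor in $\FF_p^\times$.

\begin{lem}\label{lem:psi}
If the function $g(\psi)$ on $Z$ has no pole at the supersingular points, then $f$ is constant.
\end{lem}

\begin{proof}
We have $g(\psi)=g_\ell(E,H')-g_\ell(E,H)$. This function has no other poles, so it is constant. Comparing three subgroups shows that it is zero. Thus $g_\ell$ does not depend on the subgroup, and is a function on $I$.

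We can also write $\psi=\phi_2^{-1}\phi_1$, where $\phi_1$ and $\phi_2$ are the isogenies from $E/H$ and $E/H'$ to $E/E[\ell]$. So $0=g(\psi)=a^*g_\ell-b^*g_\ell$. By Lemma~\ref{lem:const}, the series $f(q^\ell)-f(q)$ is constant, and hence so is $f$.
\end{proof}

The last step of the next proof is a known argument about invariant finite sets of a correspondence; compare \cite{Krishnamoorthy}.

\begin{prop}\label{prop:global}
If $f\in\mc{S}$ and $c_f$ is a coboundary, then $f\in A$.
\end{prop}

\begin{proof}
Let $\mc{N}\subset\mc{S}$ be the subspace of those $f$ for which $c_f$ is a coboundary. Since $\mc{G}$ is connected, for $f\in\mc{N}$ there is a family $\varphi\in\prod L_x$ with
$$ g(\alpha)=\alpha^*\varphi_y-\varphi_x \qquad \text{for all } \alpha:x\to y \text{ in } \mc{G}. $$
By Lemma~\ref{lem:const} it is unique up to a constant. Let $\mc{O}_x\subset L_x$ be the valuation ring. Sending $f$ to $\varphi$ defines a linear map
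$$ \mc{N}/A\to\Big(\prod L_x\Big)\Big/\Big(A+\prod\mc{O}_x\Big)=H^1(I,\mc{O}_I), $$
and Lemma~\ref{lem:psi} says that it is injective. So $\mc{N}/A$ is finite dimensional. The $p$th power map is injective on $\mc{N}/A$, because $f=\mc{C}(f^p)$. Hence $\mc{N}/A$ is spanned by vectors fixed by that map, and we may assume that
$$ h:=f^p-f\in A. $$

Now $g^p-g$ is the coboundary both of $h$ and of $\varphi^p-\varphi$. After adding a constant to $\varphi$, Lemma~\ref{lem:const} gives $\varphi_x^p-\varphi_x=h$ for all $x$. If the equation $w^p-w=h$ has a solution in the fraction field of $A$, then all its solutions lie in $A$, and so $f\in A$.

Suppose that it has none. It then defines a connected smooth projective curve $Y$ over $I$. Above $x\in\Sigma$ lie $p$ points $x^{(i)}$, indexed by $i\in\FF_p$, at which the completed function field is $L_x$ and $w=\varphi_x+i$. Put $\mc{D}_i=\sum_x x^{(i)}$. The group of $\FF$-points of the Jacobian of $Y$ is torsion, so some positive multiple of $\mc{D}_0-\mc{D}_1$ is the divisor of a function $F$.

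Let $Z'$ be the normalization of $Z\times_{a,I}Y$, with projection $a':Z'\to Y$. Since $g(\psi)^p-g(\psi)=b^*h-a^*h$, there is a map $b':Z'\to Y$ over $b$ with
$$ b'^*w=a'^*w+g(\psi). $$
Both maps are \'etale at the supersingular points, and the definition of $\varphi$ shows that $a'^*\mc{D}_i=b'^*\mc{D}_i$. So $a'^*F/b'^*F$ is locally constant, with values in the torsion group $\FF^\times$. Replacing $F$ by a power, we get $a'^*F=b'^*F$. The expansions of $F$ at the points $x^{(0)}$ now form a family as in Lemma~\ref{lem:const}. So $F$ is constant, although its divisor is not zero. This is a contradiction.
\end{proof}

\section{Continuous cocycles of $G$}\label{sec:local}

The first result below uses an estimate in the style of Tate and of Cherbonnier and Colmez \cite{CC}. The second uses the relation between the Lubin-Tate and Drinfeld towers. Closely related cohomology groups are studied, in connection with chromatic splitting, in \cite{BMRSSWZ}.

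\begin{prop}\label{prop:tate}
Every continuous cocycle of $G$ with values in $\ker(\mc{C}:L\to L)$ is a coboundary.
\end{prop}

\begin{proof}
Define a derivation $\theta$ of $L$ by $dx=\theta(x)\eta$. It commutes with $G$. On $q$-expansions it is $q\,d/dq$, so $\theta^p=\theta$. The kernel of the Cartier operator consists of the exact forms, so
$$ \ker\mc{C}=\theta L=\bigoplus_{j\in\FF_p^\times}\ker(\theta-j). $$
Let $P$ be a nonzero summand. It is closed, stable under $G$, and one dimensional over $\ker\theta=L^p$. We must show that $H^1_c(G,P)=0$.

Write $L=\FF((u))$, with valuation $v$. Put $d=v(u\eta/du)$ and $i(\gamma)=v(\gamma u/u-1)$. For nonzero $x\in P$ we have $v(u\,dx/du)=v(x)+d$, and in particular $d\ge0$. If $i(\gamma)>0$, then $\gamma x-x$ differs from $u(dx/du)(\gamma u/u-1)$ by terms of valuation at least $v(x)+2i(\gamma)$. Therefore
\begin{equation}\label{eq:shift}
v(\gamma x-x)=v(x)+i(\gamma)+d \qquad \text{if } x\in P \text{ and } i(\gamma)>d.
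\end{equation}

Put $G_m=G\cap(1+p^m\mc{O}\otimes\ZZ_p)$. Choose $m\ge2$ such that $i>d$ on $G_m$. Choose $\gamma\in G_m$ with $i(\gamma)$ minimal, and let $\delta=i(\gamma)+d$. This is positive, and it is finite since $G_m$ acts nontrivially. The valuations of the nonzero elements of $P$ form one residue class mod $p$, and each graded piece is one dimensional over $\FF$. By (\ref{eq:shift}) and completeness, $\gamma-1$ is bijective on $P$.

Let $c:G_m\to P$ be a continuous cocycle. After subtracting a coboundary, $c(\gamma)=0$. Suppose that $c\ne0$. By compactness we can choose $\sigma\in G_m$ with $\mu=v(c(\sigma))$ minimal. Write $\gamma\sigma=\sigma\gamma\kappa$. The commutator $\kappa$ lies in $G_{2m}$, so the logarithm shows that $\kappa=\rho^{p^2}$ for some $\rho\in G_m$. The cocycle identity gives
$$ (\gamma-1)c(\sigma)=\sigma\gamma\,c(\kappa)=\sigma\gamma\,(\rho-1)^{p^2-1}c(\rho). $$
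By (\ref{eq:shift}) the left side has valuation $\mu+\delta$, while the right side has valuation at least $\mu+3\delta$. This contradiction shows that $c=0$.

Thus $H^0(G_m,P)$ and $H^1_c(G_m,P)$ vanish, and the inflation-restriction sequence finishes the proof.
\end{proof}

\begin{prop}\label{prop:AS}
Let $c:G\to L_n$ be a continuous cocycle. Suppose that there is an $h\in L_n$ with $c(\gamma)^p-c(\gamma)=\gamma h-h$ for all $\gamma$. Then $c$ becomes a coboundary in $L_{n'}$ for some $n'\ge n$.
\end{prop}

We use two known results. Let $\Omega=\mathbb{P}^1\smallsetminus\mathbb{P}^1(\QQ_p)$ be Drinfeld's upper half plane over $\CC_p$. Let $\mc{F}_0$ be the Honda formal group over $\FF$, with $[p](x)=x^{p^2}$. Its punctured universal cover is $\Spd\FF((z^{1/p^\infty}))$, on which $G$ acts by substitution.
\begin{enumerate}
\item[(a)] There is a pro-\'etale $G$-torsor of diamonds
$$ \Spd\FF((z^{1/p^\infty}))\times_{\Spd\FF}\Spd\CC_p\to\Omega^\diamond/\QQ_p, $$
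where $\QQ_p$ acts by translations \cite[Example~II.3.12]{FS}. The source is a perfectoid punctured open disk, and is connected.
\item[(b)] The group $H^1_{et}(\Omega,\ZZ/p)$ is $GL_2(\QQ_p)$-equivariantly isomorphic to the group of $\ZZ/p$-valued measures on $\mathbb{P}^1(\QQ_p)$ of total mass zero \cite{Drinfeld}, \cite{CDN}.
\end{enumerate}

\begin{proof}[Proof of Proposition~\ref{prop:AS}]
We first identify the completed perfection of $L_\infty=\bigcup L_n$. Let $K=\FF((u_1))$ be the completed function field of $X(1)_\FF$ at $x_0$. Let $\mc{F}$ be the formal group of the universal curve over $\FF[[u_1]]$. It is a universal deformation of $\mc{F}_0$ in characteristic $p$. Choose torsion points $\xi_n$ of $\mc{F}$ over $\overline{K}$ with $\xi_0=0$, $\xi_1\ne0$ and $[p](\xi_{n+1})=\xi_n$. The series $[p](x)/x^p$ and $[p](x)-\xi_n$, for $n\ge1$, are successively Eisenstein, of Weierstrass degrees $p^2-p$ and $p^2$. So $K(\xi_n)=\FF((\xi_n))$.

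The Weil pairing matches generators of $E[p^n](\overline{K})$ with embeddings of $\mu_{p^n}$, compatibly with quasi-isogenies of degree one. So the maximal separable subextension of $K(\xi_n)/K$ is $L_n$. This identification is equivariant for $\Gamma$, and hence for $G$.

Let $\LL$ be the completion of $\bigcup K(\xi_n)$. Since $\xi_{n+1}^{p^2}\equiv\xi_n\bmod u_1$, the limit $z=\lim_n\xi_{n+1}^{p^{2n}}$ exists and satisfies $z^{1/p^{2n}}\equiv\xi_{n+1}\bmod u_1$. It follows by successive approximation that $\LL=\FF((z^{1/p^\infty}))$. An element of $G$ acts on the $\xi_n$ through a series over $\FF[[u_1]]$ which lifts the corresponding automorphism of $\mc{F}_0$. It therefore acts on $z$ through that automorphism. Thus $\LL$ is the field in (a).

The equation $w^p-w=h$ defines a $\ZZ/p$-torsor $Y$ over $\LL$, and $\gamma w=w+c(\gamma)$ defines a continuous action of $G$ on it. Finite \'etale covers satisfy pro-\'etale descent \cite[Sec.~9]{Scholze}. By (a), the base change $Y_{\CC_p}$ descends to a torsor on $\Omega^\diamond/\QQ_p$. By (b), its pullback to $\Omega$ is given by a translation invariant measure $\nu$. Each ball in $\QQ_p$ is a disjoint union of $p$ translates of a smaller ball, so it has measure zero. As the total mass is zero, $\nu=0$. Since $\Omega$ is connected, the torsor on $\Omega^\diamond/\QQ_p$ comes from a homomorphism $\QQ_p\to\ZZ/p$, and so it is trivial.

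Hence $Y_{\CC_p}$ has a $G$-invariant section. If $Y$ were connected, it would be given by a finite extension of $\LL$, which is again of the form $\FF((z'^{1/p^\infty}))$. Then $Y_{\CC_p}$ would be connected, which it is not. So $Y$ is split, and it has the same sections as $Y_{\CC_p}$. We obtain $\varphi\in\LL$ with
$$ \varphi^p-\varphi=h, \qquad \gamma\varphi-\varphi=c(\gamma). $$
The henselian field $\bigcup K(\xi_n)$ is separably closed in its completion, and it is purely inseparable over $L_\infty$. Therefore $\varphi\in L_\infty$.
\end{proof}

\section{Mod $p^k$ modularity}\label{sec:modularity}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Suppose first that $k=1$ and $N\ge5$. We may extend scalars to $\FF$, so it suffices to show that $\mc{S}_n\subset\bigcup_{n'}A_{n'}$ for all $n$.

If $f\in\mc{S}_n$ and $\mc{C}f=0$, then $c_f$ takes values in $\ker\mc{C}$ by (\ref{eq:compat}). Propositions~\ref{prop:tate} and~\ref{prop:global} show that $f\in A_n$. For arbitrary $f\in\mc{S}_n$, the series $f-(\mc{C}f)^p$ is killed by $\mc{C}$. Therefore
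\begin{equation}\label{eq:deplete}
f-(\mc{C}f)^p\in A_n.
\end{equation}

The iterates $\mc{C}^if$ span a finite dimensional space, because the $\mc{C}^ig_\ell$ do and $V_\ell-1$ kills only the constants. The operator $\mc{C}$ is $p^{-1}$-linear and $\FF$ is algebraically closed. So this space is spanned by elements killed by a power of $\mc{C}$ and elements fixed by $\mc{C}$. Elements of the first kind lie in $A_n$, by (\ref{eq:deplete}) and induction. If $\mc{C}f=f$, then $h=f^p-f$ lies in $A_n$ by (\ref{eq:deplete}), and $c_f^p-c_f$ is the coboundary of $h$. By Proposition~\ref{prop:AS}, the cocycle $c_f$ is a coboundary at some level $n'$. Proposition~\ref{prop:global} then gives $f\in A_{n'}$.

Next let $k=1$ and $N=1$. Choose distinct primes $N',N''\ge5$ not dividing $p\ell\ell'$. We have shown that $f$ is a function on the Igusa tower of level $N'$, and also on that of level $N''$. These functions agree on the tower of level $N'N''$, since they have the same $q$-expansion. So $f$ depends on neither auxiliary level structure, and it descends to level one.

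Finally let $k>1$. By the case $k=1$ we can write $f=F+pf_1$, with $F\in\VV(1)$ and $f_1\in(\ZZ/p^{k-1})[[q]]$. An element of $\VV(r)$ whose $q$-expansion is divisible by $p$ is itself divisible by $p$. So $f_1$ satisfies the hypothesis modulo $p^{k-1}$, and we conclude by induction.
\end{proof}

\begin{rmk}\label{rmk:oneprime}
One prime is never enough. The series $f=-\sum_{i\ge0}\Delta(q^{\ell^i})$ satisfies $f(q^\ell)-f(q)=\Delta(q)$. Suppose that its reduction mod $p$ lay in some $A_n$, where we may take $N\ge5$. Then $f(E/H)=f(E)+\Delta(E)$ would not depend on $H$. So $a^*f=b^*f$, and $f$ would be constant mod $p$ by Lemma~\ref{lem:const}, which is false.
\end{rmk}

\section{The $\beta$ family and oldforms}\label{sec:beta}

Let $t\ge2$, and let $\mc{M}$ be the stack of formal groups of height at most $2$ over $\ZZ_{(p)}$. Then $\mc{E}_t=H^2(\mc{M},\omega^t)$ by \cite{HS}, \cite{Naumann}. Multiplication by $1+p$ is a natural automorphism of formal groups. It acts on $\omega^t$ by a factor $(1+p)^t$, and it acts trivially on cohomology. So $H^*(\mc{M},\omega^t)$ is killed by $(1+p)^t-1$. In particular $\mc{E}_t$ has finite exponent, and
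$$ \mc{E}_t\cong H^1(\mc{M},\mc{T}), \qquad \text{where } \mc{T}:=\omega^t\otimes\ZZ/p^\infty. $$

\begin{prop}\label{prop:image}
There is an injection
$$ \mc{E}_t\hookrightarrow\frac{\VV(1)\otimes\ZZ/p^\infty}{M_t(1)\otimes\ZZ/p^\infty+\text{constants}}. $$
If $f$ represents a class in its image, then $(V_r-1)f\in M_t(r)\otimes\ZZ/p^\infty$ for all primes $r\nmid Np$. Conversely, if $\ell$ and $\ell'$ generate $\ZZ_p^\times$, then every $f\in\VV(1)\otimes\ZZ/p^\infty$ satisfying this condition for $r=\ell,\ell'$ represents a class in the image.
\end{prop}

\begin{proof}
Put $X=X(1)$ and $R=X\times_{\mc{M}}X$. By Landweber exactness, $X\to\mc{M}$ is faithfully flat. By (\ref{eq:H1}) we have $H^1(X,\mc{T})=0$. So $\mc{E}_t$ is the group of \v{C}ech cocycles $F\in H^0(R,\mc{T})$, modulo the coboundaries of $M_t(1)\otimes\ZZ/p^\infty$. The sequence $(p,v_1)$ is regular on $R$, so $F$ is determined by its restriction to the ordinary locus.

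Modulo $p^k$, the ordinary locus of $R$ is the quotient of the product of two Igusa towers by the diagonal action of $\ZZ_p^\times$. A section of $\mc{T}$ over it is thus an element $F(q_1,q_2)$ of $\VV(1)\otimes\VV(1)\otimes\ZZ/p^\infty$ of weight $t$. The cocycle condition reads
$$ F(q_1,q_3)=F(q_1,q_2)+F(q_2,q_3). $$
Setting $q_1=0$, we see that the cocycles on the ordinary locus are exactly the series
$$ F=f(q_2)-f(q_1), $$
where $f\in\VV(1)\otimes\ZZ/p^\infty$ and $(\langle a\rangle-a^t)f$ is constant for all $a$. Here $f$ is determined up to a constant, and the coboundaries are given by $f\in M_t(1)\otimes\ZZ/p^\infty$. This defines the injection.

An isogeny $\phi:E\to E/H$ of prime degree $r\nmid Np$ gives an isomorphism $r^{-1}\widehat\phi$ of formal groups. This defines a map $j_r:X(r)\to R$, and by (\ref{eq:transport}) we have
$$ j_r^*F=(V_r-1)f. $$
If $F$ extends over all of $R$, this lies in $H^0(X(r),\mc{T})=M_t(r)\otimes\ZZ/p^\infty$.

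For the converse, let $f$ satisfy the condition for $r=\ell,\ell'$. Then $(\langle a\rangle-a^t)f$ is fixed by $V_\ell$, so it is constant. Hence $F$ is a cocycle on the ordinary locus. We must show that its polar part, a section of $\mc{T}[v_1^{-1}]/\mc{T}$, is zero.

Extend scalars to $W(\FF)$. The height two locus of $R$ is the profinite groupoid of triples $(x,y,\gamma)$, where $x,y\in\Sigma$ and $\gamma$ is an isomorphism between their formal groups. By the theorems of Lubin-Tate and Serre-Tate, its infinitesimal neighborhoods are pro-\'etale over those of $\Sigma$ in $X$. So the polar part of $F$ is a locally constant function of $(x,y,\gamma)$, with values in the stalk of $\omega^t/(p^\infty,v_1^\infty)$ at $x$. By the cocycle condition, its zero set is a closed subgroupoid.

The map $X(r)\to X$ is \'etale at the supersingular points. So our hypothesis says that this subgroupoid contains $r^{-1}\widehat\phi$ for every isogeny $\phi$ of degree $r\in S$. It therefore contains $\mc{G}$. By Lemma~\ref{lem:approx} it is connected, and its automorphism group at $x_0$ contains $G$. Composing an isogeny of degree $r$ with a morphism of $\mc{G}$, we see that this group also contains an element of reduced norm $r^{-1}$, for $r=\ell,\ell'$. These norms generate $\ZZ_p^\times$, so the group is the whole Morava stabilizer group. Hence the polar part vanishes everywhere.
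\end{proof}

For $N=1$, the polar part of $f=f_{i/j,k}/(p^kE_{p-1}^j)$ is, by Behrens's construction, the invariant element defining $\beta_{i/j,k}$. The cocycle $f(q_2)-f(q_1)$ then represents its image under the connecting homomorphism. So the injection sends $\beta_{i/j,k}$ to $\pm f_{i/j,k}(q)/p^k$, in agreement with \cite{BehrensLaures}.

\begin{proof}[Proof of Theorem~\ref{thm:twoline}]
Let $\mc{Z}$ be the group of series with constant term zero in the numerator of $\mc{B}_t$. The operators $V_r-1$ are bijective on $q(\ZZ/p^\infty)[[q]]$. Hence each $f\in\mc{Z}$ is killed by some $p^k$, and Theorem~\ref{thm:main} shows that $f\in\VV(1)\otimes\ZZ/p^\infty$. Part (1) now follows from Proposition~\ref{prop:image}.

For (2), consider the map of finitely generated free $\ZZ_{(p)}$-modules
\begin{align*}
\Phi:M_t^\infty(\ell)\oplus M_t^\infty(\ell') & \to M_t(\ell\ell'), \\
(g,g') & \mapsto(V_{\ell'}-1)g-(V_\ell-1)g'.
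\end{align*}
By the Smith normal form, the torsion subgroup of its cokernel is isomorphic to the quotient of $\ker(\Phi\otimes\ZZ/p^\infty)$ by its maximal divisible subgroup.

The constant term map on $M_t(r)$ is onto or zero. So $M_t^\infty(r)\otimes\ZZ/p^\infty$ consists of all elements of $M_t(r)\otimes\ZZ/p^\infty$ with constant term zero. Since $V_\ell-1$ and $V_{\ell'}-1$ are commuting bijections of $q(\ZZ/p^\infty)[[q]]$, the map
$$ \mc{Z}\to\ker(\Phi\otimes\ZZ/p^\infty), \qquad f\mapsto((V_\ell-1)f,(V_{\ell'}-1)f) $$
is an isomorphism. The kernel of $\mc{Z}\to\mc{B}_t$ is a quotient of $M_t(1)\otimes\ZZ/p^\infty$, so it is divisible. The group $\mc{B}_t\cong\mc{E}_t$ has finite exponent, so this kernel is the maximal divisible subgroup of $\mc{Z}$. This proves (2).
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:classical}]
By Theorem~\ref{thm:main}, the series $x=f/p^k$ lies in $\VV(1)\otimes\ZZ/p^\infty$. Let $a$ be a topological generator of $\ZZ_p^\times$. As above, $(\langle a\rangle-a^t)x$ is constant. Since $a^t\ne1$, there is a constant $\kappa\in\ZZ/p^\infty$ such that $x+\kappa$ has weight $t$. Then $p^k\kappa$ is killed by $a^t-1$. By the Clausen-von Staudt theorem there is a $c_1\in\ZZ_{(p)}$ such that $p^k\kappa$ is the class of $-c_1B_t/2t$. Put
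$$ \mathsf{G}_t=-\frac{B_t}{2t}+\sum_{i\ge1}\sigma_{t-1}(i)q^i\in M_t(1)\otimes\QQ. $$
The element $x+\kappa-c_1\mathsf{G}_t/p^k$ has weight $t$ and is killed by $p^k$. So it is $p^{-k}$ times a section of $\omega^t/p^k$ on the ordinary locus. Multiplying this section by $E_{p-1}^j$, for a large multiple $j$ of $p^{k-1}$, removes its poles and does not change its $q$-expansion. By (\ref{eq:H1}) the product lifts to the required form $h$. The last assertion follows from Proposition~\ref{prop:image}.
\end{proof}

\begin{rmk}
The hypothesis on $\ell$ and $\ell'$ in Theorem~\ref{thm:twoline} cannot simply be omitted. Let $N=1$, and suppose that both primes are squares mod $p$. Put $f=E_2^{(p-1)/2}$ and $t=(p-1)^2/2$. We have $E_2\equiv E_{p+1}\bmod p$ and $rE_2(q^r)-E_2(q)\in M_2(r)$. By the binomial theorem, $f/p$ defines a class in $\mc{B}_t$.

If this class were zero, then $f/p$ would differ from an element of $M_t(1)\otimes\ZZ/p^\infty$ by a constant of weight $t$. Such a constant is a multiple of $\mathsf{G}_t$, so $f$ would be congruent mod $p$ to a form of weight $t$. This is impossible, because $E_{p+1}^{(p-1)/2}$ has weight $t+p-1$ and is not divisible by $E_{p-1}$ mod $p$. So $\mc{B}_t\ne0$, whereas $\mc{E}_t=0$, since $2t$ is less than the degree of $\beta_1$.
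\end{rmk}

\end{document}
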